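\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Optimal regularity of static extremal horizons in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how regular an extremal Reissner--Nordstr\"om horizon remains
under an arbitrary electrostatic distortion, in four-dimensional
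Einstein--Maxwell theory with zero cosmological constant. All exponents of the
linearized problem are integers, which suggests that the horizon stays smooth.
We show that this is false. The metric always extends through the horizon in
$C^{3,\alpha}$ for every $\alpha<1$, but for a generic distortion it has no
$C^4$ extension. Every even threshold $N\ge4$ occurs, so no finite amount of
differentiability implies smoothness.

The cause is a cubic resonance, of the kind found by Huang and Zhu for the
arrival time of curve shortening flow. We compute it from complex solutions for
which the field equations reduce to one scalar equation, and we realize it by
real solutions with prescribed higher-order asymptotics.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Lorentzian four-manifold $(M,g)$ with a two-form $F$ is an electrovacuum
spacetime if $dF=d{*F}=0$ and
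$\Ric_{\mu\nu}=2F_{\mu\lambda}F_\nu{}^\lambda
-\frac12F_{\kappa\lambda}F^{\kappa\lambda}g_{\mu\nu}$.
Charged black holes at rest are described by the electrostatic solutions
\begin{equation}\label{eq:static} g=-A^{-2}dt^2+A^2\gamma,\qquad F=d\phi\wedge dt,\qquad \phi=A^{-1}-2b,
\end{equation}
where $A>0$ and $b$ are functions on a Riemannian three-manifold with metric
$\gamma$. The field equations become
\begin{equation}\label{eq:main}
\begin{cases}
 \Delta_\gamma b=2A|\nabla b|^2,\\
 \Delta_\gamma A=-4A\langle\nabla A,\nabla b\rangle-4A^3|\nabla b|^2,\\
 \Ric_\gamma=\rho:=-8\,(dA\,db+A^2db^2).
\end{cases}
\end{equation}
Products of one-forms are symmetrized throughout.

When $b=0$, the metric $\gamma$ is flat and $A$ is harmonic. These are the
Majumdar--Papapetrou spacetimes. The choice $A=1+1/r$, with $r=|x|$, is the
extremal Reissner--Nordstr\"om black hole, and $A=1/r$ is its near-horizon
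limit $AdS_2\times S^2$. The puncture $r=0$ represents a degenerate horizon,
that is, one with zero surface gravity. We study all solutions that approach
this limit at a power rate.

\begin{definition}
Write $f=O(r^\nu)$ if $|\partial^kf|\le C_kr^{\nu-k}$ near $0$ for \emph{all}
$k\ge0$, and let $\gamma_0$ be the Euclidean metric. A \emph{throat} is a
solution of \eqref{eq:main} on a punctured ball in $\RR^3$ such that
$\gamma-\gamma_0$, $rA-1$ and $b/r$ are $O(r^{\epsilon_0})$ for some
$\epsilon_0\in(0,1)$.
\end{definition}

A throat is thus the neighborhood of an extremal black hole of unit charge in
an external static field. No symmetry is assumed.

\subsection{Regularity background}

Static solutions are analytic wherever the Killing field is timelike
\cite{mzh,tod}. Chru\'sciel \cite{chr} extended this, in vacuum, to
nondegenerate horizons. For degenerate horizons, Hartle and Hawking \cite{hh}
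showed that the Majumdar--Papapetrou metrics continue analytically. Regularity
of the horizon is a hypothesis in the classification theorem of Chru\'sciel and
Tod \cite{ct}, and in the theory of transverse deformations \cite{ll,kol}.

In neighboring theories degenerate horizons are known not to be smooth. This
happens for multi-black holes in dimension at least five \cite{wel,cr}, in the
presence of a cosmological constant \cite{hks}, and after adding
higher-derivative terms to the action \cite{hkrs}; see also \cite{hs}. There
the cause is visible in the linearized equations, which have solutions behaving
like a non-integer power of the affine distance to the horizon.

For \eqref{eq:main} that mechanism is absent. A spherical harmonic of degree
$l$ produces the exponents $l+1$ and $l-1$, both integers \cite{hks}.
Four-dimensional Einstein--Maxwell theory has therefore been regarded as the
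exception in which the horizon survives distortion. To our knowledge, the
nonlinear question has remained open: \emph{is the horizon of every throat
smooth, and if not, how regular must it be?}

\subsection{Main results}

\begin{theorem}\label{thm:A}
Every throat extends through its horizon with a metric of class $C^{3,\alpha}$
for all $\alpha<1$. There are throats with no $C^4$ extension through the
horizon.
\end{theorem}

To make this precise, say that a throat has \emph{index} $N<\infty$ if the
following hold.
\begin{enumerate}
\item[(i)] Near $r=0$ it extends to an electrovacuum spacetime
$\RR\times(-r_1,r_1)\times S^2$ in which $\{r=0\}$ is a degenerate Killing
horizon, with $g\in C^{N-1,\alpha}$ and $F\in C^{N-2,\alpha}$ for all
$\alpha<1$.
\item[(ii)] There is a closed nowhere dense set $Z\subset S^2$ such that, along
every geodesic reaching the horizon transversally over $S^2\setminus Z$, some
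curvature component in a parallel frame has an unbounded derivative of order
$N-2$.
\end{enumerate}
Property (ii) does not depend on coordinates. It shows that none of these
geodesics can be continued in \emph{any} $C^N$ extension of the throat. The
index is $\infty$ if $g$ and $F$ extend smoothly up to the horizon.

Let $\cH_k$ be the space of homogeneous harmonic polynomials of degree $k$ on
$\RR^3$. We shall attach to a throat its \emph{modes} $P_k\in\cH_k$, $k\ge0$,
and $Q_l\in\cH_l$, $l\ge2$. They are the free coefficients in the expansions of
$A$ and $b$, respectively.

\begin{theorem}\label{thm:B}
\begin{enumerate}
\item[(a)] Every throat has an index $N\in\{4,5,\dots,\infty\}$.
\item[(b)] Any finite collection of real modes is realized by a throat. There
is a nonzero cubic polynomial map $\mathcal O(P_0,P_1,Q_2,Q_3)$ such that $N=4$
if and only if $\mathcal O\ne0$. For example, $N=4$ whenever
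\[
 P_0=Q_3=0,\qquad P_1=x_1,\qquad Q_2=x_1^2-x_2^2 .
\]
\item[(c)] Every even integer $N\ge4$ is the index of a throat.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:A} follows from (a) and (b). By (b), the index equals $4$
unless the first modes lie on a proper algebraic subset.

\begin{remark}
The singularity is mild: the curvature is $C^{1,\alpha}$, so tidal forces stay
finite. Our solutions are local. We do not construct the distant sources of the
distortion, and we do not decide which odd indices occur.
\end{remark}

\subsection{Strategy and new ingredients}

The plan comes from Huang and Zhu \cite{hz1,hz2}. For the arrival time of
convex curve shortening flow, they showed that a nonlinear compatibility
condition can fail although every solution of the linearized equation is a
polynomial. They computed the condition in complex coordinates, and violated it
by prescribing several asymptotic modes at once. High-order obstructions to
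smoothness were found earlier at null infinity by Valiente Kroon \cite{vk}.
Here the unknowns include a metric, so a logarithm may be an artifact of the
coordinates, and each step must take this into account.

\smallskip
\emph{(1) Correspondence between expansions and regularity.}
In geodesic polar coordinates about the puncture, the metric satisfies an
ordinary differential equation along rays which has no resonances. Every throat
has an expansion in $r$ and $\log r$ in these coordinates. We show in Section
\ref{sec:corr} that the order of the first logarithm is exactly the index.

\smallskip
\emph{(2) Obstruction via complexification.}
Parity and an axisymmetric computation exclude logarithms up to order three. To
find one, we use that the obstruction is polynomial in the modes and may be
evaluated at complex modes. If $b$ depends only on $x_1+ix_2$, then $\nabla b$
is null, and \eqref{eq:main} reduces to the single equation
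\[
 \Delta\Phi=\beta\,\big(\Phi\,\Phi_{vv}+\tfrac14\Phi_v^2\big),
 \qquad v=(x_1-ix_2)/\sqrt2,
\]
where $\beta$ is determined by $b$. Its expansion can be computed by hand.
After the coordinate logarithms are removed, one logarithm remains, with the
coefficient \eqref{eq:omega}. This is Section \ref{sec:obs}.

\smallskip
\emph{(3) Prescribed asymptotics.}
In Section \ref{sec:pres} we correct a truncated formal solution to an exact
one, by a contraction argument in weighted spaces as in \cite{chs}. In polar
coordinates this loses no derivatives, and the constraints propagate along
rays.

\section{Preliminaries and setup}

\subsection{Polar coordinates}

With $V=1/A$, the electrostatic equations have the standard form
\cite[Ch.~18]{es}
\[
 \Ric_\gamma=\frac{2(dV^2-d\phi^2)}{V^2},\qquad
 V\Delta V=|\nabla V|^2+|\nabla\phi|^2,\qquad
 V\Delta\phi=2\langle\nabla V,\nabla\phi\rangle .
\]
Substituting $\phi=V-2b$ gives \eqref{eq:main}. The two scalar equations say
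that $(A,b)$ is a harmonic map into the Lorentzian surface with metric $\rho$.
They therefore imply that $T=\rho-\frac12(\tr_\gamma\rho)\gamma$ is divergence
free.

Let $\sigma$ be the round metric on $S^2$ and let $D=r\partial_r$. We call a
triple \emph{polar} if
\[
 \gamma=dr^2+r^2(\sigma+h),\qquad A=\frac{1+p}{r},\qquad b=rq,
\]
with $h$ an $r$-dependent tensor on $S^2$. We write $U=(h,p,q)$.

\begin{lemma}\label{lem:polar}
Near the puncture, every throat has coordinates in which it is polar and
$U=O(r^{\epsilon_0})$.
\end{lemma}

\begin{proof}
We look for geodesics $x=r(\theta+\zeta(r,\theta))$, $\theta\in S^2$. If
$\Gamma$ denotes the Christoffel symbols, the equation is
\[
 (D^2+D)\zeta=-r\,\Gamma_x(x',x'),\qquad x'=\theta+\zeta+D\zeta .
\]
The right side and its derivatives in $(\log r,\theta,\zeta,D\zeta)$ are
bounded by $Cr^{\epsilon_0}$. Integrating from $r=0$ gives a contraction for
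small $r$, and differentiating the fixed point equation gives
$\zeta=O(r^{\epsilon_0})$. The quantities $\gamma(x',x')$ and
$\gamma(x',\partial_\theta x)$ are independent of $r$, and they tend to $1$
and $0$. So $(r,\theta)$ are the required coordinates.
\end{proof}

Let $G$ be the Einstein tensor of $\gamma$, and let $\top$ denote the part
tangent to the spheres. The \emph{reduced system} consists of the two scalar
equations in \eqref{eq:main} and $G^\top=T^\top$. The spheres have shape
operator $S=r^{-1}(I+\frac12(\sigma+h)^{-1}Dh)$. In dimension three the Riccati
equation gives $G^\top=\tr(S'+S^2)I-(S'+S^2)$. Hence $G^\top=T^\top$ reads
\[
 S'+S^2=(\tr T^\top)I-T^\top .
\]
Multiply this by $2r^2(\sigma+h)$, and multiply the equations for $b$ and $A$
by $r$ and $r^3$. The reduced system takes the form
\begin{equation}\label{eq:red}
 LU=\cN(U),\qquad
 \begin{aligned}
 L_1U&=(D^2+D)h+8(D+1)q\,\sigma,\\
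 L_2U&=\big((D+1)(D+2)+\Delta_\sigma\big)q,\\
 L_3U&=\big(D(D-1)+\Delta_\sigma\big)p-\tfrac12\tr_\sigma Dh-4(D+1)q .
 \end{aligned}
\end{equation}
Here $\cN$ is analytic and vanishes to second order at $U=0$. It commutes with
$O(3)$, involves $r$ only through $D$, and contains no $D^2$. The component
$\cN_1$ depends on $h$, $Dh$ and the $1$-jets of $p,q$. The components $\cN_2$
and $\cN_3$ depend on the $1$-jet of $h$ and the $2$-jets of $p,q$.

\begin{lemma}\label{lem:constraints}
A solution $U=O(r^{\epsilon_0})$ of \eqref{eq:red} solves \eqref{eq:main}.
\end{lemma}

\begin{proof}
The tensor $E=G-T$ is divergence free, with $E^\top=0$ and
$|E|\le Cr^{\epsilon_0-2}$. The angular components of
$\operatorname{div}E=0$ read $\partial_r(\sqrt{\det\gamma}\,E_{ra})=0$. The
quantity in parentheses tends to $0$ with $r$, so $E_{ra}=0$. The radial
component then reads $\partial_r(\sqrt{\det\gamma}\,E_{rr})=0$, and $E_{rr}=0$
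for the same reason.
\end{proof}

\subsection{Formal solutions}

We identify $\cH_k$ with its restriction to $S^2$. Consider formal series
$U=\sum_{j\ge1}r^jU_j$, where $U_j$ is a polynomial in $\log r$ with smooth
coefficients on $S^2$. We call $j$ the \emph{order}. The solutions of $LU=0$
that have order $j$ and no logarithm are
\begin{equation}\label{eq:kernel}
 K_j(P,Q)=r^j\Big(-\frac8jQ\sigma,\ P-\frac{2(j-1)}{2j+1}Q,\ Q\Big),
 \qquad P\in\cH_{j-1},\ Q\in\cH_{j+1}.
\end{equation}
The \emph{modes of order $j$} of a series are the $\cH_{j-1}$-component
$P_{j-1}$ of $p_j$ and the $\cH_{j+1}$-component $Q_{j+1}$ of $q_j$, both taken
at $\log r=0$.

\begin{lemma}\label{lem:formal}
For every choice of modes, \eqref{eq:red} has a unique formal solution. The
term $r^jU_j$ is an $O(3)$-equivariant polynomial in the modes, whose monomials
have total order $j$. The modes of order $j$ enter it only through $K_j$. The
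modes may take values in any commutative $\CC$-algebra.

Suppose that the coefficient in $\cN(U)$ of some monomial of order $j$ has no
logarithm. Then the logarithmic part of its coefficient in $U$ has the form
$K_j(P,Q)\log r$. This part vanishes if the monomial has even degree.
\end{lemma}

\begin{proof}
At order $j$ the right side of \eqref{eq:red} is known from lower orders, and
$D$ acts as $j+\partial$, where $\partial=d/d\log r$. We solve successively for
$q_j$, $h_j$ and $p_j$. The operator on $h_j$ is invertible on polynomials. The
operator on $q_j$ is invertible except on $\cH_{j+1}$, where it equals
$\partial(\partial+2j+3)$. The operator on $p_j$ is invertible except on
$\cH_{j-1}$, where it equals $\partial(\partial+2j-1)$. These last two
operators are onto, and their kernels are the constants. This proves the first
part.

If the source has no logarithm, $q_j$ acquires at most a term $Q\log r$ with
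$Q\in\cH_{j+1}$. It contributes logarithms to the equation for $p_j$ only in
$\cH_{j+1}$, where that equation is invertible. So no $\log^2r$ appears, and
the coefficient of $\log r$ is annihilated by $L$. Finally, a mode of order $j$
has parity $(-1)^{j+1}$ under $x\mapsto-x$. A monomial of degree $d$ and order
$j$ therefore has a coefficient of parity $(-1)^{j+d}$, whereas $K_j$ has
parity $(-1)^{j+1}$.
\end{proof}

\subsection{The linear problem}

On $(0,r_0]\times S^2$ with the metric $r^{-2}dr^2+\sigma$, let $C^k_\nu$ have
the norm $\|r^{-\nu}f\|_{C^{k,1/2}}$. Put
\[
 \cX_\nu=\{U:\ h,Dh\in C^1_\nu,\ \ p,q\in C^2_\nu\},\qquad
 \cY_\nu=C^1_\nu\times C^0_\nu\times C^0_\nu .
\]

\begin{lemma}\label{lem:linear}
Let $\nu>0$ be a non-integer.
\begin{enumerate}
\item[(a)] $L$ has an $O(3)$-equivariant right inverse $\cG:\cY_\nu\to\cX_\nu$
whose norm is independent of $r_0$.
\item[(b)] Let $0<\mu<\nu$ with $\mu$ a non-integer. If $W=O(r^\mu)$ and
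$LW=O(r^\nu)$, then $W$ is a sum of terms $K_j$ with $\mu<j<\nu$ and a
remainder $O(r^\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the standard fact that, for non-integer $s>-1$, the Euclidean Laplacian
on a ball in $\RR^3$ has a bounded equivariant right inverse
$C^0_{s-2}\to C^2_s$ (see \cite{chs}). It is obtained by solving the Dirichlet
problem for the harmonics of degree above $s$, and integrating from the origin
for the others. Now
\[
 L_2U=r\,\Delta(rq),\qquad (D(D-1)+\Delta_\sigma)p=r^3\Delta(p/r),
\]
and integration from $r=0$ inverts $D$ and $D+1$ on $C^1_\nu$. Solving for $q$,
$h$ and $p$ in turn gives (a). The norm is independent of $r_0$ by scaling.

For (b), two solutions of $\Delta w=f$ that are $O(r^s)$, $s>-1$, differ by a
function harmonic in the whole ball. Applied to $rq$, this expands $q$ up to
$O(r^\nu)$; interior estimates control all derivatives of the remainder.
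Subtract the corresponding terms $K_j(0,Q)$. Then $(D^2+D)h=O(r^\nu)$, and
$h=O(r^\nu)$ because the homogeneous solutions $1$ and $1/r$ do not decay.
Finally, expand $p/r$ in the same way as $rq$.
\end{proof}

\section{Correspondence between expansions and regularity}\label{sec:corr}

\begin{proposition}\label{prop:exp}
For every polar throat there is a unique formal solution such that
$U-\sum_{j\le n}r^jU_j=O(r^{n+1-\delta})$ for all $n$ and all $\delta>0$.
\end{proposition}

\begin{proof}
We may take $\epsilon_0$ irrational. Suppose that the modes of order below
$\mu=m\epsilon_0$ have been chosen so that $U$ agrees with the formal solution
up to $O(r^\mu)$. This holds for $m=1$. Put $\nu=\mu+\epsilon_0$, and let
$\bar U$ be the formal solution truncated below order $\nu$, with any new modes
set to zero. Then $U-\bar U=O(r^\mu)$ and $L\bar U-\cN(\bar U)=O(r^\nu)$. Since
$\cN$ vanishes to second order, $L(U-\bar U)=O(r^\nu)$. By Lemma
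\ref{lem:linear}(b), $U-\bar U$ is $O(r^\nu)$ up to at most one term $K_j$,
which we absorb into the modes of order $j$. This completes the induction.
Uniqueness is clear.
\end{proof}

The modes of a throat are those of this formal solution.

\begin{theorem}\label{thm:index}
Let $N$ be the first order at which the expansion of a throat contains a
logarithm, with $N=\infty$ if there is none. If $N\ge4$, then the throat has
index $N$.
\end{theorem}

\begin{proof}
\textbf{Step 1: coordinates at the horizon.}
By \eqref{eq:kernel}, $p_1$ is the constant $P_0$. So we may define
\[
 \Theta=\int_0^r\Big(A^2-\frac1{r^2}-\frac{2P_0}{r}\Big)dr,\qquad
 \tau=t-\frac1r+2P_0\log r+\Theta,\qquad \vartheta=d\tau-d_\theta\Theta .
\]
Then $dt=\vartheta-A^2dr$, and \eqref{eq:static} becomes
\begin{equation}\label{eq:EF}
 g=-A^{-2}\vartheta^2+2\,\vartheta\,dr+(1+p)^2(\sigma+h),\qquad
 F=d\phi\wedge\vartheta-A^2d_\theta\phi\wedge dr .
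\end{equation}
Note that $d_\theta\phi=O(r^2)$. The metric \eqref{eq:EF} is nondegenerate at
$r=0$, and $g(\partial_\tau,\partial_\tau)=-A^{-2}$ has a double zero there. If
$N=\infty$, all coefficients are smooth up to $r=0$ and we are done.

Let $N<\infty$. Write $\equiv_\nu$ for equality up to a polynomial in $r$ with
smooth coefficients and a term that is $O(r^{\nu-\delta})$ for every
$\delta>0$. By Lemma \ref{lem:formal},
\[
 U\equiv_{N+1}K_N(P,Q)\log r=:r^N\log r\,(h^\sharp,p^\sharp,q^\sharp),
 \qquad (P,Q)\ne0 .
\]
Hence $\Theta\equiv_N\frac2{N-1}r^{N-1}\log r\,p^\sharp$. The only components
of $g$ that are not $\equiv_N0$ are $g_{ra}=-\partial_a\Theta$. We change
coordinates by moving $\theta$ for time $r^N\log r$ along the flow of
\[
 \xi=\frac{2}{N(N-1)}\nabla p^\sharp .
\]
This adds $Nr^{N-1}\log r\,\xi_a$ to $g_{ra}$, modulo $\equiv_N$, and so
cancels its logarithm. In the new coordinates $g\equiv_N0$ and
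$F\equiv_{N-1}0$. The components of $g$ tangent to $\{r=\mathrm{const}\}$ are
$\equiv_{N+1}r^N\log r\,\hat g$, where
\[
 \hat g=2p^\sharp\sigma+h^\sharp+\frac4{N(N-1)}\nabla^2p^\sharp .
\]

\textbf{Step 2: the other side.}
The system \eqref{eq:red} is invariant under $r\mapsto-r$. Proposition
\ref{prop:exist}, which does not use this section, therefore gives a solution
on $r<0$ with the same expansion through order $N$, with $\log|r|$ in place of
$\log r$. Define $g$ and $F$ there by the formulas of Step 1. The polynomial
parts on the two sides agree. Thus $g\in C^{N-1,\alpha}$ and
$F\in C^{N-2,\alpha}$ for all $\alpha<1$. The field equations hold for $r\ne0$,
and at $r=0$ by continuity. This proves (i).

\textbf{Step 3: curvature.}
The tensor $h^\sharp$ is a multiple of $\sigma$, and $p^\sharp$ is a nonzero
sum of harmonics of degrees $N\pm1\ge3$. So the trace-free part of $\hat g$ is
real analytic and not identically zero. Let $Z$ be its zero set.

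The metric, its first derivatives, and those second derivatives that contain at
most one $\partial_r$ are of class $C^{N-2}$. In the curvature tensor,
$\partial_r^2$ falls only on tangential components. Hence, up to terms of class
$C^{N-2}$,
\[
 R(e_0,e_1,e_0,e_1)=-\tfrac12N(N-1)\,r^{N-2}\log r\;\hat g(e,e),
 \qquad e=dr(e_0)\,e_1-dr(e_1)\,e_0 .
\]
Take a geodesic with affine parameter $s$ that meets the horizon transversally
at $s=0$, over a point outside $Z$. Let $e_0$ be its velocity. Let $e_1$ be
parallel along it, with $e_1(0)$ tangent to $S^2$ and
$\hat g(e_1(0),e_1(0))\ne0$. Both fields are $C^{N-1}$ in $s$, and so is the
nonvanishing function $r/s$. Therefore $R(e_0,e_1,e_0,e_1)$ is the sum of a
$C^{N-2}$ function and a nonzero multiple of $s^{N-2}\log|s|$. This
proves (ii).
\end{proof}

\section{Algebraic obstruction and complexification}\label{sec:obs}

\subsection{Change of coordinates}

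We compute in convenient coordinates and then return to polar ones. The
coefficients will lie in a quotient of $\CC[\eps,\eta]$ by a monomial ideal in
which $\eps$ and $\eta$ are nilpotent. All expansions are then finite.

\begin{lemma}\label{lem:gauge}
Let $(\gamma,A,b)$ have coefficients in such an algebra, and equal
$(\gamma_0,1/r,0)$ at $\eps=\eta=0$. Suppose that each coefficient of
$\gamma-\gamma_0$ is smooth on $\RR^3\setminus\{0\}$ and homogeneous of
positive integer degree. Then $\gamma$ can be made polar by a change of
coordinates whose coefficients are smooth and homogeneous. The construction
commutes with $O(3)$.
\end{lemma}

\begin{proof}
Treat the monomials in $\eps,\eta$ by increasing degree. For a coefficient of
homogeneity $j\ge1$, pull back by the monomial times
$r^{j+1}f\partial_r+r^jY$, where $f$ is a function and $Y$ is a vector field on
$S^2$. In that coefficient, this adds $2(j+1)r^jf$ to $\gamma_{rr}$ and
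$r^{j+1}(\partial_af+jY_a)$ to $\gamma_{ra}$. Its other effects have higher
degree in $\eps,\eta$. A unique choice of $f$ and $Y$ removes the radial
components.
\end{proof}

\subsection{Orders at most three}

\begin{proposition}\label{prop:low}
No formal solution has a logarithm of order at most $3$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:formal}, a logarithm in this range can only come from a cubic
monomial of order $3$. Its coefficient is a cubic map
$\mathcal O_3(P_0,Q_2)\in\cH_2\oplus\cH_4$.

In terms of $a=A/(1-Ab)$ we have $\rho=-8\,da\,db/(1+ab)^2$. For constant $c$,
the map $(a,b)\mapsto(a+c,\,b/(1-cb))$ is an isometry of this metric; it is a
Harrison transformation \cite[Ch.~34]{es}. So
\[
 (\gamma,A,b)\longmapsto
 \Big(\gamma,\ (1-cb)^2A+c(1-cb),\ \frac b{1-cb}\Big)
\]
permutes the formal solutions. It sends $(P_0,Q_2)$ to $(P_0+c,Q_2)$, and it
preserves the absence of logarithms through any given order. Thus the vanishing
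of $\mathcal O_3(P_0,Q_2)$ does not depend on $P_0$.

Write $Q_2=x\cdot Bx$ with $B$ symmetric and trace free. Since
\[
 \operatorname{Sym}^3\cH_2=\cH_0\oplus\cH_2\oplus\cH_3\oplus\cH_4\oplus\cH_6,
\]
the two components of $\mathcal O_3(0,Q_2)$ are constant multiples of
$\tr(B^2)Q_2$ and of the $\cH_4$-part of $(x\cdot Bx)(x\cdot B^2x)$. Both
expressions are nonzero for $Q_2=3x_3^2-r^2$. Appendix \ref{app} gives a
solution modulo $\eps^4$ that has $b=\eps(3x_3^2-r^2)+\cdots$ and no
logarithms. By Lemma \ref{lem:gauge} it can be made polar, still without
logarithms. So both constants vanish.
\end{proof}

\subsection{Complexification}

Put
\[
 u=\frac{x_1+ix_2}{\sqrt2},\qquad v=\frac{x_1-ix_2}{\sqrt2},\qquad z=x_3 .
\]
Then $\gamma_0=dz^2+2\,du\,dv$, $\Delta=\partial_z^2+2\partial_u\partial_v$ and
$\partial_vr=u/r$. Under rotations about the $z$-axis, $u$ has \emph{spin} $1$
and $v$ has spin $-1$. We shall repeatedly use
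\begin{equation}\label{eq:lap}
 \Delta(u^iv^kr^s)=s(s+2i+2k+1)\,u^iv^kr^{s-2}+2ik\,u^{i-1}v^{k-1}r^s,
\end{equation}
together with its derivative in $s$.

\begin{lemma}\label{lem:scalar}
Let $b=b(u)$ and $\beta=-8b'(u)$. If
\begin{equation}\label{eq:scalar}
 \Delta\Phi=\beta\big(\Phi\,\Phi_{vv}+\tfrac14\Phi_v^2\big),
\end{equation}
then $\gamma=\gamma_0+\beta\Phi\,du^2$, $A=\Phi_v$ and $b$ solve
\eqref{eq:main}.
\end{lemma}

\begin{proof}
A metric $\gamma_0+H\,du^2$ has Walker's form \cite{wal}. Its Laplacian is
$\Delta f-(Hf_v)_v$, and its nonzero Ricci components are
\[
 \Ric_{uv}=\tfrac12H_{vv},\qquad \Ric_{uz}=\tfrac12H_{vz},\qquad
 \Ric_{uu}=\tfrac12(HH_{vv}-H_{zz}).
\]
Here $H=\beta\Phi$ and $\rho=\beta\,dA\,du-\frac18\beta^2A^2du^2$. The $uv$ and
$uz$ equations hold identically, and the $uu$ equation is $\beta/2$ times
\eqref{eq:scalar}. Both $\Delta_\gamma b$ and $|\nabla b|^2$ vanish. The
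equation for $A$ is $\Delta A-(HA_v)_v=\frac12\beta AA_v$, which is the
$v$-derivative of \eqref{eq:scalar}.
\end{proof}

We take $\beta=\eps u^{l-1}$ with $l\ge2$, so that $b=-\eps u^l/(8l)$. The
undistorted throat corresponds to $\Phi_0=r/u$, which is harmonic by
\eqref{eq:lap}. Its pole is harmless, because only $\beta\Phi$ and $\Phi_v$
enter the solution.

\subsection{The obstruction}

Fix $l\ge2$, $Q\in\cH_l\otimes\CC$ and $P\in\cH_1\otimes\CC$. Expand the formal
solution with $Q_l=\eps Q$, $P_1=\eta P$ and all other modes zero as
$\sum\eps^m\eta^nU^{mn}$. The term $U^{mn}$ has order $m(l-1)+2n$.

\begin{theorem}\label{thm:obs}
The terms $U^{0n}$, $U^{1n}$ and $U^{20}$ have no logarithms. For
$Q=-u^l/(8l)$ and $P=v$, the logarithmic part of $U^{21}$ is
$K_{2l}(\omega_lu^{2l-1},0)\log r$, where
\begin{equation}\label{eq:omega}
 \omega_l=\frac{9\,l\,(2l^2+7)}{8(l+1)(l+2)(2l-1)^2(4l-1)(4l+1)}>0 .
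\end{equation}
In particular, $\omega_2=5/1008$.
\end{theorem}

\begin{proof}
The terms $U^{0n}$ come from the exact solution $(\gamma_0,\,1/r+\eta P,\,0)$,
and $U^{10}=K_{l-1}(0,Q)$. The terms $U^{20}$ and $U^{11}$ have even degree. So
none of these has a logarithm.

\textbf{Step 1: solving \eqref{eq:scalar} modulo $(\eps^3,\eta^2)$.}
Write
\[
 \Phi=\Phi_0+\eps\Phi_1+\eps^2\Phi_2+\eta(\Psi_0+\eps\Psi_1+\eps^2\Psi_2),
 \qquad \Psi_0=\tfrac12v^2 .
\]
We have $\partial_v\Phi_0=1/r$ and $\partial_v^2\Phi_0=-u/r^3$. Hence
$\Delta\Phi_1=-\frac34u^{l-1}r^{-2}$, and
\[
 \Phi_1=\kappa\,u^{l-1}\log r,\qquad \kappa=-\frac3{4(2l-1)} .
\]
Next, $\Delta\Phi_2=-\kappa\,u^{2l-1}r^{-3}(\log r+\frac32)$, so
\[
 \Phi_2=u^{2l-1}r^{-1}(\lambda\log r+\mathrm{const}),\qquad
 \lambda=\frac{\kappa}{2(2l-1)}=-\frac3{8(2l-1)^2}.
\]
Put $X=uv/r^2$. Then $\Delta\Psi_1=u^{l-2}r(1+\frac12X-\frac12X^2)$, which is
solved by
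\[
 \Psi_1=u^{l-2}r^3(c_0+c_1X+c_2X^2),\qquad
 c_2=\frac1{4(l+2)},\quad c_1=\frac{2-l}{4(l+1)(l+2)},
\]
with $6lc_0=1-2(l-1)c_1$. Its derivatives are
\begin{align*}
 \partial_v\Psi_1&=u^{l-1}r\,\big[3c_0+c_1(1+X)+c_2(2X-X^2)\big],\\
 \partial_v^2\Psi_1&=u^lr^{-1}\big[3c_0+c_1(2-X)+c_2(2-4X+3X^2)\big].
\end{align*}
The last equation is
\begin{align*}
 \Delta\Psi_2&=u^{l-1}\Big(\frac ru\,\partial_v^2\Psi_1-\frac u{r^3}\Psi_1
 +\frac1{2r}\partial_v\Psi_1
 +\Phi_1+\frac{v^2}2\partial_v^2\Phi_1+\frac v2\partial_v\Phi_1\Big)\\
 &=u^{2l-2}\big(S_2X^2+S_1X+\kappa\log r+\mathrm{const}\big),
\end{align*}
where
\begin{align*}
 S_2&=\tfrac32c_2-\kappa=\frac{3(4l+3)}{8(l+2)(2l-1)},\\
 S_1&=-3c_2-\tfrac32c_1+\tfrac12\kappa
 =-\frac38\Big(\frac{l+4}{(l+1)(l+2)}+\frac1{2l-1}\Big).
\end{align*}
By \eqref{eq:lap}, it is solved by
\[
 \Psi_2=d_2\,u^{2l}v^2r^{-2}+d_1\,u^{2l-1}v\log r
 +u^{2l-2}r^2(d_0\log r+\mathrm{const}),
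\]
provided that
\[
 -2(4l+3)d_2=S_2,\qquad 8l\,d_2+(4l+1)d_1=S_1,\qquad
 2(2l-1)d_1+2(4l-1)d_0=\kappa .
\]
These equations give
\[
 d_1=\frac{3(l^2-6l+2)}{8(l+1)(l+2)(2l-1)(4l+1)},\qquad
 d_0=\frac{2l-1}{4l-1}(\lambda-d_1).
\]

\textbf{Step 2: removing the coordinate logarithms.}
In the solution given by Lemma \ref{lem:scalar}, the logarithmic parts of
$\gamma$ and $A$ are
\[
 \eps^2\kappa\,u^{2l-2}\log r\;du^2
 \qquad\text{and}\qquad
 \eps^2u^{2l-1}\log r\,\big(\lambda\,\partial_vr^{-1}+(d_1+2d_0)\eta\big).
\]
Pull back by $v\mapsto v-\eps^2\lambda u^{2l-1}\log r$. Since $\eps^3=0$, this
leaves $b$ unchanged, and it adds
\[
 -2\eps^2\lambda\,du\,d(u^{2l-1}\log r)
 \qquad\text{and}\qquad
 -\eps^2\lambda u^{2l-1}\log r\,(\partial_vr^{-1}+\eta)
\]
to $\gamma$ and $A$. As $\kappa=2(2l-1)\lambda$, the metric now has no
logarithm. The only logarithm left in $A$ is $\eps^2\eta\,u^{2l-1}\log r$
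times
\[
 d_1+2d_0-\lambda=\frac{d_1-\lambda}{4l-1}=\omega_l .
\]
The last equality follows from
$(l^2-6l+2)(2l-1)+(l+1)(l+2)(4l+1)=3l(2l^2+7)$.

\textbf{Step 3: identifying the modes.}
Make this solution polar by Lemma \ref{lem:gauge}. The logarithmic term is
unaffected, since $\eps^2\eta$ is annihilated by both $\eps$ and $\eta$. The
coefficient of $\eta$ has the single mode $P_1=v$. The coefficient of $\eps$
has the mode $Q_l=-u^l/(8l)$, and it has no mode $P_{l-2}$ because its spin
is $l$. The coefficients of $\eps^2$ and $\eps\eta$ have the wrong parity to
contain modes. A mode in the coefficient of $\eps^2\eta$ changes it only by a
term $K_{2l}$. By the uniqueness in Lemma \ref{lem:formal}, the logarithm found
in Step 2 is that of $U^{21}$.

\textbf{Step 4: the terms $U^{1n}$ with $n\ge2$.}
We argue by induction on $n$. The coefficient of the logarithm in $U^{1n}$ lies
in $\cH_{l+2n-2}\oplus\cH_{l+2n}$. It is an equivariant linear function on
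$\cH_l\otimes\operatorname{Sym}^n\cH_1$, so it contains no harmonics of degree
above $l+n$. It therefore vanishes for $n\ge3$. For $n=2$ it is determined by
its value on the highest weight vector, where $Q$ is a multiple of $u^l$
and $P=u$.

To find that value, solve \eqref{eq:scalar} modulo $(\eps^2,\eta^3)$ with
$\Phi=r/u+\eta(3uv-r^2)+\eps\tilde\Phi$. At $\eps=0$ this is harmonic, and
$\Phi_v=1/r+\eta u$. The equation for $\tilde\Phi$ is
\[
 \Delta\tilde\Phi=u^{l-1}\Big(-\frac3{4r^2}
 +\eta\Big(\frac{3u}{2r}-\frac{3u^2v}{r^3}\Big)+\frac{\eta^2u^2}4\Big).
\]
By \eqref{eq:lap}, it is solved by $\Phi_1$ plus a combination of
$\eta u^{l+1}v/r$, $\eta u^lr$ and $\eta^2u^{l+1}r^2$. Modulo $\eps^2$, neither
$\beta\Phi$ nor $\Phi_v$ contains a logarithm. The argument of Step 3 shows
that $U^{12}$ has none either.
\end{proof}

\section{Prescribing higher-order asymptotics}\label{sec:pres}

\begin{proposition}\label{prop:exist}
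Given $n\ge1$ and real modes of order at most $n$, there is a polar throat with
these modes.
\end{proposition}

\begin{proof}
Let $\bar U$ be the formal solution truncated after order $n$, and let
$\nu=n+\frac12$. The error $f=\cN(\bar U)-L\bar U$ is $O(r^{n+3/4})$, so
$\|f\|_{\cY_\nu}\le Cr_0^{1/4}$. We look for $U=\bar U+W$ with
\begin{equation}\label{eq:fix}
 W=\cG\big(f+\cN(\bar U+W)-\cN(\bar U)\big).
\end{equation}
The structure of $\cN$ recorded after \eqref{eq:red} shows that it maps a
neighborhood of $0$ in $\cX_0$ analytically to $\cY_0$. Indeed, $\cN_1$
contains no angular derivative of $h$, while $\cN_2$ and $\cN_3$ contain at
most one. On the unit ball of $\cX_\nu$ we have
$\|\bar U+W\|_{\cX_0}\le Cr_0^{1/2}$. Since $\cN$ vanishes to second order,
\[
 \|\cN(\bar U+W)-\cN(\bar U+W')\|_{\cY_\nu}\le Cr_0^{1/2}\|W-W'\|_{\cX_\nu}
\]
on that ball. For small $r_0$, Lemma \ref{lem:linear}(a) makes \eqref{eq:fix} a
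contraction of the ball, uniformly for modes in a bounded set. Its fixed point
depends smoothly on the modes.

To get higher regularity we use the parameter trick of Angenent \cite{ang}. By
equivariance and uniqueness, rotating $W$ is the same as rotating the modes. So
$R\mapsto R^*W$ is a smooth map $SO(3)\to\cX_\nu$, and all angular derivatives
of $W$ lie in $\cX_\nu$. The equation expresses $D^2W$ through angular
derivatives of $W$ and $DW$. By induction, $W=O(r^\nu)$ with all derivatives.

By Lemma \ref{lem:constraints}, $U$ solves \eqref{eq:main}. Its expansion
agrees with $\bar U$ through order $n$.
\end{proof}

\section{Construction of nonsmooth horizons}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Part (a) follows from Lemma \ref{lem:polar}, Propositions \ref{prop:exp} and
\ref{prop:low}, and Theorem \ref{thm:index}. Proposition \ref{prop:exist} gives
the first assertion of (b).

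We now pass from complex modes to real ones. Take the real polynomials
\[
 Q=u^l+v^l,\qquad P=u+v .
\]
The coefficient of the logarithm in $U^{21}$ is quadratic in $Q$, linear in $P$
and equivariant. It is thus a sum of terms with spins $2l\pm1$, $\pm1$ and
$-2l\pm1$. The only term of spin $2l-1$ comes from $(u^l,u^l,v)$. By Theorem
\ref{thm:obs}, it equals $K_{2l}(64l^2\omega_lu^{2l-1},0)$. Hence $U^{21}$
contains a logarithm for these real $Q$ and $P$.

For (b), let $\mathcal O$ be the coefficient of the logarithm of order $4$. By
Lemma \ref{lem:formal} and Proposition \ref{prop:low}, it involves only cubic
monomials. Each has two factors of order $1$ and one of order $2$, so
$\mathcal O$ depends only on $P_0,Q_2,P_1,Q_3$. By Theorem \ref{thm:index},
$N=4$ if and only if $\mathcal O\ne0$. When $P_0=Q_3=0$, the map $\mathcal O$
is the coefficient of the logarithm in $U^{21}$ for $l=2$. Since
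$x_1^2-x_2^2=u^2+v^2$ and $x_1=(u+v)/\sqrt2$, it is nonzero for the stated
modes.

For (c), let $N=2l$. Take $Q_l=\eps Q$ and $P_1=\eta P$ with $\eps,\eta$ real,
and set the other modes of order at most $2l$ to zero. A term of order below
$2l$ is of the form $U^{0n}$, $U^{1n}$ or $U^{20}$, or it is $U^{30}$ with
$l=2$. By Theorem \ref{thm:obs} and Proposition \ref{prop:low}, none has a
logarithm. The coefficient of the logarithm of order $2l$ is a polynomial in
$(\eps,\eta)$ whose $\eps^2\eta$ term is nonzero. Choose $(\eps,\eta)$ where
this polynomial does not vanish. Proposition \ref{prop:exist} gives a throat
with these modes, and its index is $2l$ by Theorem \ref{thm:index}.
\end{proof}

\appendix
\section{The axisymmetric computation}\label{app}

We construct the solution used in Proposition \ref{prop:low}. Let
$(\varrho,\varphi,z)$ be cylindrical coordinates. We use Weyl's reduction
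\cite[Chs.~19--21]{es}. Suppose that $A$ and $b$ are axisymmetric and satisfy
the two scalar equations in \eqref{eq:main} for the \emph{flat} metric. Then
the one-form
\[
 \tfrac12\varrho\,(\rho_{\varrho\varrho}-\rho_{zz})\,d\varrho
 +\varrho\,\rho_{\varrho z}\,dz
\]
is closed. If $\psi$ is a primitive, then
$\gamma=e^{2\psi}(d\varrho^2+dz^2)+\varrho^2d\varphi^2$ completes $(A,b)$ to a
solution of \eqref{eq:main}. These statements are differential identities, so
they also hold modulo $\eps^4$.

Put $w=z/r$, $A=\sum_{j=0}^3\eps^jA_j$ and $b=\sum_{j=1}^3\eps^jb_j$, with
$A_0=1/r$ and
\begin{align*}
 b_1&=r^2(3w^2-1), & b_2&=4r^3w^2, & b_3&=\tfrac{16}3r^4w^4,\\
 A_1&=-4w^2, & A_2&=r(16w^4-8w^2), & A_3&=r^2\big({-64}w^6+\tfrac{160}3w^4\big).
\end{align*}
Write $[f,f']=\langle\nabla f,\nabla f'\rangle$. Then
$[A_0,b_j]=-(j+1)b_j/r^3$, and
\begin{gather*}
 [b_1,b_1]=r^2(12w^2+4),\qquad [b_1,b_2]=24r^3(w^4+w^2),\\
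 [A_1,b_1]=48(w^4-w^2),\qquad [A_1,b_2]=64r(w^4-w^2),\\
 [A_2,b_1]=r(-288w^6+400w^4-80w^2).
\end{gather*}
Inserting these in the right sides of \eqref{eq:main}, we find that the
equations to be checked are
\begin{gather*}
 \Delta b_1=0,\qquad \Delta b_2=r(24w^2+8),\qquad \Delta b_3=64r^2w^2,\\
 \Delta A_1=r^{-2}(24w^2-8),\qquad \Delta A_2=r^{-1}(-288w^4+224w^2-16),\\
 \Delta A_3=2304w^6-\tfrac{8000}3w^4+640w^2 .
\end{gather*}
Each follows from
$\Delta(z^ir^s)=i(i-1)z^{i-2}r^s+s(s+2i+1)z^ir^{s-2}$.

It remains to check that $\gamma$ is regular on the axis. The coefficient of
$\eps^j$ in the closed one-form is homogeneous of degree $j\ge1$. By Euler's
identity, it has as a primitive the coefficient of $\eps^j$ in
\[
 \frac1j\Big(\tfrac12\varrho^2(\rho_{\varrho\varrho}-\rho_{zz})
 +\varrho z\,\rho_{\varrho z}\Big).
\]
This is $\varrho^2$ times a polynomial in $z$, $r$ and $1/r$. Since
$\varrho^2d\varrho^2=(x_1dx_1+x_2dx_2)^2$, the coefficients of
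$\gamma-\gamma_0=(e^{2\psi}-1)(d\varrho^2+dz^2)$ are homogeneous and smooth on
$\RR^3\setminus\{0\}$, as Lemma \ref{lem:gauge} requires.

\end{document}
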